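# The Kodaira–Spencer map of an orbifold sphere is an isomorphism of Frobenius manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amorim, Cho, Hong and Lau proved that the Kodaira–Spencer map is a ring isomorphism from the big quantum cohomology of $\mathbb P^1_{a_1,a_2,a_3}$ to the Jacobian ring of the bulk-deformed disc potential. They left open the isomorphism of Frobenius manifolds and an algebraic description of the volume form. We settle both, for all $a_1,a_2,a_3\ge2$ and all bulk parameters. We also identify the quantum connection with the Gauss–Manin connection, determine the potential up to a coordinate change, and prove the ring isomorphism over the Novikov ring.

## 1. Known results and what is new

Let $X=\mathbb P^1_{a_1,a_2,a_3}$ and $\chi=\sum_i 1/a_i-1$. Let $\Lambda\supset\Lambda_0\supset\Lambda_+$ be the Novikov field, the Novikov ring and its maximal ideal. Let $W_\tau$ be the disc potential of the Seidel Lagrangian $\mathbb L$ with bulk parameter $\tau$. To my knowledge, the best previous results are the following.

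* **Rings.** The map $\mathsf{KS}_\tau:QH^*_{orb}(X,\tau)\to\mathrm{Jac}(W_\tau)$ is a ring isomorphism over $\Lambda$ when $\tau$ has coefficients in $\Lambda_+$ [ACHL, Theorem 1.1]. The authors expect an isomorphism of Frobenius manifolds. Of the required volume form they say that an algebraic (B-side) description is "not yet available".
* **Pairings.** Without bulk deformation, $\mathsf{KS}$ is an isometry for the three orbifolds with $\chi=0$, once the volume form is rescaled by a Floer-theoretic constant $c_{\mathbb L}$. This is due to Cho–Lee–Shin [CLS] for $(3,3,3)$ and to Lee [Lee] for all three. Both papers ask how $c_{\mathbb L}$ is related to primitive forms.
* **Mirror maps.** Disc counts without twisted bulk insertions have been compared with mirror maps for $\chi=0$ and for $(2,2,r)$ [CHL, CHKL, LZ].
* **Polynomial mirrors.** The Frobenius manifold of $X$ has been identified with that of the unfolding of a cusp polynomial [Ro, SaT, IST, ShT]. These results concern neither $W_\tau$ nor $\mathsf{KS}_\tau$, and we do not use them.

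We give a formula, in terms of the potential alone, for a primitive form that makes $\mathsf{KS}$ an isomorphism of Frobenius manifolds. It holds for all three signs of $\chi$ and with all bulk deformations. The main new step is §5, which shows that the ring isomorphism forces an isomorphism of connections. Our only Floer-theoretic input is the list of results from [ACHL] in §2.2.

## 2. Setting and statement

### 2.1 Quantum cohomology

The Chen–Ruan ring of $X$ is
$$H=\mathbb C[h_1,h_2,h_3]/(h_ih_j,\ a_ih_i^{a_i}-a_jh_j^{a_j}:\ i\ne j).$$
It has dimension $\mu=a_1+a_2+a_3-1$, and we write $H_+$ for its maximal ideal. The point class is $p=a_ih_i^{a_i}$. The Poincaré pairing $(v,v')$ is the coefficient of $p$ in $vv'$. We use the following basis $\phi_\alpha$ and lifts $e_\alpha\in\mathbb C[x]=\mathbb C[x_1,x_2,x_3]$, where $1\le j<a_i$:
$$\phi_0=\mathbf 1,\quad \phi_{ij}=h_i^j,\quad\phi_p=p;\qquad e_0=1,\quad e_{ij}=x_i^j,\quad e_p=a_1x_1^{a_1}.$$
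The index $\alpha$ runs over the whole basis, and $\nu$ over all indices except $p$. Introduce variables $Q,t_\nu,u$ and put
$$R=\mathbb C[[Q,t]],\qquad \mathfrak m=(Q,t),\qquad \mathcal O=\mathbb C[u][[Q,t]],\qquad M=H[u][[Q,t]],$$
$$A=\mathbb C[x][[Q,t]],\qquad \mathcal A=\mathbb C[x,u][[Q,t]].$$
The degrees are
$$\deg x_i=\deg h_i=1/a_i,\quad \deg u=1,\quad\deg Q=\chi,\quad\deg t_\nu=1-\deg\phi_\nu>0 .$$

Let $\delta_\nu=\partial/\partial t_\nu$ and $\delta_p=Q\,\partial/\partial Q$. Let $\star$ be the big quantum product on $H\otimes R$ at $\sum t_\nu\phi_\nu$. The quantum connection on $M$ is
$$D_\alpha=u\delta_\alpha+\phi_\alpha\star .$$
For $\delta=\sum c_\alpha\delta_\alpha$ with $c_\alpha\in R$, put $D_\delta=\sum c_\alpha D_\alpha$.

We use these standard facts (see [Ir, §2]). The product $\star$ is graded, is compatible with the pairing, and reduces to the product of $H$ modulo $\mathfrak m$. The connection is flat: $[D_\delta,D_{\delta'}]=uD_{[\delta,\delta']}$. The two-point descendant invariants form a degree-preserving operator $S\in\mathrm{id}+u^{-1}\mathrm{End}(H)[u^{-1}][[Q,t]]$, congruent to $\mathrm{id}$ modulo $\mathfrak m$, with
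$$S D_\nu=u\delta_\nu\circ S,\qquad SD_p=(u\delta_p+p)\circ S. \tag{1}$$
Moreover $S(\mathbf 1)=\mathbf 1+u^{-1}\sum t_\nu\phi_\nu+O(u^{-2})$, and $uQ^{p/u}S(\mathbf 1)$ is the big $J$-function.

### 2.2 The disc potential

The equator and $\mathbb L$ cut $X$ into eight regions of area 1. Represent $p$ by the average of eight points, one in each region. Other choices only rescale the variables [ACHL, Proposition 5.2]. For $\tau=\sum t_\nu\phi_\nu+\tau_pp$, put $Q=T^8e^{\tau_p}$. By the divisor equation, $\star$ then specialises to the product $\bullet_\tau$ of [ACHL].

By its definition [ACHL, §2.4], the potential is $t_0$ plus a series with complex coefficients in monomials $Q^{m/8}t^k\tilde x^n$. Here $m$ is the area of a polygon and $n=(n_1,n_2,n_3)$ counts its corners. Put $x_i=Q^{3/8}\tilde x_i$. These coordinates differ from the coordinates $T^3\tilde x_i$ of [ACHL] by a unit of $\Lambda_0$, which affects neither the Jacobian ring nor $\mathsf{KS}_\tau$. The monomial becomes $Q^dt^kx^n$ with $d=(m-3|n|)/8$.

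The exponent $d$ is an integer. Indeed, subtract from the polygon one basic orbi-disc (area 3, one corner) for each of its corners. The boundary of the resulting chain lifts to a cycle on the domain circle of $\mathbb L$, so it is a multiple of $\mathbb L$. Now $\mathbb L$ bounds the difference of the two minimal triangles, which has area 0. Hence $m-3|n|$ is the area of an integral 2-cycle, a multiple of 8.

Write $W$ for the resulting series in $x,Q,t$, and put
$$w=Q^{-1}x_1x_2x_3,\qquad F_0=x_1^{a_1}+x_2^{a_2}+x_3^{a_3}-w .$$
We use three results of [ACHL].

* **(W1)** $W=F_0+V$, where $V\in A$ and $V\equiv\sum t_\nu e_\nu$ modulo $QA+\mathfrak m^2A$ (§4.1, in particular Lemma 4.4 and Proposition 4.11, and Lemma 7.1).
* **(W2)** $W$ is homogeneous of degree 1 (Corollary 4.7).
* **(W3)** For $\tau\in H\otimes\Lambda_+$, the map $\mathsf{KS}_\tau:\phi_\alpha\mapsto[\delta_\alpha W|_\tau]$ is a ring isomorphism from $(H\otimes\Lambda,\bullet_\tau)$ to $\mathrm{Jac}(W_\tau)=\Lambda\langle x\rangle/(\partial_1W_\tau,\partial_2W_\tau,\partial_3W_\tau)$ (Theorem 1.1).

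Here $\partial_i=\partial/\partial x_i$, and $\Lambda\langle x\rangle$ is the Tate algebra. Since $\deg t_\nu>0$, every homogeneous element of $A$ lies in $\mathbb C[x,t][[Q]]$. It can therefore be evaluated at any $\tau\in H\otimes\Lambda_0$, giving an element of $\Lambda_0\langle x\rangle$. This defines $W_\tau$, $\bullet_\tau$ and $\mathsf{KS}_\tau$ for all such $\tau$.

### 2.3 The B-model and the formula

Let $J_W$ be the image of $A$ in $A[Q^{-1}]/(\partial_1W,\partial_2W,\partial_3W)$. Put $dx=dx_1\wedge dx_2\wedge dx_3$ and $\omega=Q^{-1}dx$, and give $\omega$ degree 0. The *Brieskorn lattice* $\mathcal H_W$ is the image of $\mathcal A\,\omega$ in
$$\mathcal G_W=\mathcal A[Q^{-1}]\,dx\Big/\sum_i(u\partial_i+\partial_iW)\mathcal A[Q^{-1}]\,dx .$$
The Gauss–Manin connection is $D_\delta[f\,dx]=[(u\,\delta f+f\,\delta W)\,dx]$.

For $k\in\mathbb Z$, define $\gamma_i(k)\in H[u^{\pm1}]$ by
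$$\gamma_i(k)=h_i^k\quad(0\le k<a_i),\qquad a_i\gamma_i(k+a_i)=(p-ku)\gamma_i(k). \tag{2}$$
This is possible because $p-ku$ is invertible for $k<0$. Put
$$\Pi_0(x^n)=\sum_{d\ge0}Q^d\prod_{l=1}^d(p+lu)\prod_{i=1}^3\gamma_i(n_i-d),\qquad \Pi_W(f)=\Pi_0\big(fe^{V/u}\big). \tag{3}$$
Here $\Pi_0$ is extended linearly and continuously over $\mathbb C[u^{\pm1}][[Q,t]][Q^{-1}]$.

Let $\ell:M\to\mathcal A$ be the $\mathcal O$-linear map $\phi_\alpha\mapsto e_\alpha$, and let $\pi_+$ discard negative powers of $u$. By (2), $\Pi_W(e_\alpha)\equiv\phi_\alpha$ modulo $\mathfrak m$. So the $R$-linear operator $\pi_+\Pi_W\ell$ on $M$ is the identity modulo $\mathfrak m$, and we can define
$$\boxed{\,g_W=\ell\sum_{k\ge0}(\mathrm{id}-\pi_+\Pi_W\ell)^k\,\mathbf 1\,},\qquad \zeta=[g_W\,\omega],\qquad \bar g=g_W|_{u=0}. \tag{4}$$
The series $g_W$ is homogeneous of degree 0 and congruent to 1 modulo $\mathfrak m$. Formula (4) involves no Gromov–Witten invariants and no derivatives in $\tau$. For $\tau\in H\otimes\Lambda_+$ it converges $T$-adically when applied to the single series $W_\tau$.

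The series (3) is modelled on the extended $I$-functions of [CCIT1], but no mirror theorem will be used. The normalisation (4) follows the Birkhoff factorisation method of [Ba, LLS].

Finally, consider the cusp family
$$F=s_0+\sum_{i=1}^3f_i(x_i)-q^{-1}x_1x_2x_3,\qquad f_i(x_i)=x_i^{a_i}+\sum_{j=1}^{a_i-1}s_{ij}x_i^j .$$
It satisfies (W1) and (W2) in the variables $(q,s)$, so the definitions above apply to it. Its *mirror map* $\hat t_\alpha(q,s)$ is defined by
$$\Pi_F(g_F)=\mathbf 1+u^{-1}\textstyle\sum_\alpha\hat t_\alpha\phi_\alpha+O(u^{-2}).$$

### 2.4 The theorem

**Theorem.** *Let $a_1,a_2,a_3\ge2$ be arbitrary.*

**(A) Connections.** *The $\mathcal O$-linear map $\Phi:M\to\mathcal H_W$, $\phi_\alpha\mapsto D_\alpha\zeta$, is a degree-preserving isomorphism from the quantum connection to the Gauss–Manin connection. Modulo $u$ it is the Kodaira–Spencer map multiplied by $\bar g\,\omega$. The period $uQ^{p/u}\Pi_W(g_W)$ is the big $J$-function of $X$, with no change of variables.*

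**(B) Frobenius manifolds.** *The map $\Phi$ takes the Poincaré pairing to the higher residue pairing. Up to sign, it is the only degree-preserving isomorphism of connections that does so. The form $\zeta$ is a primitive form, the bulk parameters are its flat coordinates, and the Kodaira–Spencer map is an isomorphism of formal Frobenius manifolds.*

**(C) Open mirror theorem.** *There is a graded $R$-algebra automorphism $\varphi$ of $A$, congruent to the identity modulo $\mathfrak m$, with $\varphi(W)=F(x;q,s)$. The parameters $(q,s)$ are given by inverting the mirror map:*
$$t_\nu=\hat t_\nu(q,s),\qquad Q=q\,e^{\hat t_p(q,s)}.$$

**(D) Integral Frobenius algebras.** *For every $\tau\in H\otimes\Lambda_0$, the map $\mathsf{KS}_\tau$ is a ring isomorphism from $(H\otimes\Lambda_0,\bullet_\tau)$ onto the image of $\Lambda_0\langle x\rangle$ in $\mathrm{Jac}(W_\tau)$. It is an isometry for the volume form $\bar g_\tau\,\omega$:*
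$$(v,v')=-\operatorname{Res}\begin{bmatrix}\mathsf{KS}_\tau(v)\,\mathsf{KS}_\tau(v')\,(\bar g_\tau/Q)^2\,dx\\ \partial_1W_\tau,\ \partial_2W_\tau,\ \partial_3W_\tau\end{bmatrix}.$$

**(E) Closed forms.** *If $\chi>0$, then $\zeta=[\omega]$. If $\chi=0$, then $\zeta=[\omega/\varpi]$ for all $t$, where*
$$\varpi(Q)=\sum_{d\ge0}Q^d\cdot\big(\text{coefficient of }(x_1x_2x_3)^d\text{ in }(W|_{t=0}+w)^d\big).$$

In (D), $\operatorname{Res}$ is the sum of the Grothendieck residues at the points of $\operatorname{Spec}\mathrm{Jac}(W_\tau)$. The minus sign is the usual convention in three variables [IST, Lee].

## 3. The Brieskorn lattice

Lemmas 1 and 2 use only (W1) and (W2), so they also apply to $F$.

**Lemma 1.** *The map $[f\omega]\mapsto\Pi_W(f)$ is well defined on $\mathcal G_W$. Denoting it again by $\Pi_W$, we have $\Pi_WD_\nu=u\delta_\nu\circ\Pi_W$ and $\Pi_WD_p=(u\delta_p+p)\circ\Pi_W$.*

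*Proof.* Write $\Gamma_d(n)$ for the $d$-th summand of $\Pi_0(x^n)$. It makes sense for all $n\in\mathbb Z^3$. For $k>0$, $\gamma_i(k)$ is divisible by $h_i$. Hence $\prod_i\gamma_i(k_i)=0$ if two of the $k_i$ are positive.

Suppose that all $n_i\ge-1$, with equality at most once. Then the $d=0$ term of $\Pi_0(x_1x_2x_3\,x^n)$ vanishes, and shifting $d$ gives
$$\Pi_0(wx^n)=\sum_{d\ge0}\big(p+(d+1)u\big)\Gamma_d(n). \tag{5}$$
Fix $i$. Every monomial has the form $x_ix^n$ with such an $n$, and
$$(u\partial_i+\partial_iF_0)(x_ix^n)=\big(u(n_i+1)+a_ix_i^{a_i}-w\big)x^n .$$
By (2) and (5), its image under $\Pi_0$ is
$$\sum_d\big[u(n_i+1)+p-(n_i-d)u-p-(d+1)u\big]\Gamma_d(n)=0 .$$
Equation (5) also gives $\Pi_0\circ(u\delta_p+w-u)=(u\delta_p+p)\circ\Pi_0$. Clearly $\Pi_0$ commutes with $\delta_\nu$. Apply these three identities to $fe^{V/u}$, and note that $D_p[f\omega]=[(u\delta_pf-uf+f\delta_pW)\omega]$. ∎

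Put $\theta_i=x_i\partial_i$, and consider the divergence-free vector fields
$$(\xi_1,\dots,\xi_5)=(Q\partial_1,\ Q\partial_2,\ Q\partial_3,\ \theta_1-\theta_2,\ \theta_2-\theta_3).$$
The elements $r_k=\xi_kW$ lie in $A$. Their reductions $\bar r_k$ modulo $\mathfrak m$ are
$$-x_2x_3,\quad -x_1x_3,\quad -x_1x_2,\quad a_1x_1^{a_1}-a_2x_2^{a_2},\quad a_2x_2^{a_2}-a_3x_3^{a_3}.$$
These generate the kernel of $\mathbb C[x]\to H$, $x_i\mapsto h_i$.

**Lemma 2.** *(a) Every $f\in\mathcal A$ can be written as*
$$f=\sum_\alpha c_\alpha e_\alpha+\sum_k(u\xi_k+r_k)b_k,\qquad c_\alpha\in\mathcal O,\ b_k\in\mathcal A ,$$
*with homogeneous terms if $f$ is homogeneous. The same holds with $e_\alpha$ replaced by any homogeneous elements of $A$ congruent to them modulo $\mathfrak m$.*

*(b) The $[e_\alpha\omega]$ form an $\mathcal O$-basis of $\mathcal H_W$, and the $e_\alpha$ form an $R$-basis of $J_W$. Moreover $J_W=A/(r_1,\dots,r_5)$ and $J_W/\mathfrak mJ_W=H$.*

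*Proof.* (a) Write a homogeneous $f\in\mathbb C[x]$ as $\sum c_\alpha e_\alpha+\sum\bar r_kb_k$. Modulo $\mathfrak m$, this differs from the required expression by $u(\xi_4b_4+\xi_5b_5)$, which has lower degree in $x$. Induction on that degree proves (a) modulo $\mathfrak m$. Iterating on the error and using $\mathfrak m$-adic completeness proves (a). For the homogeneous statement, take homogeneous components.

(b) Since $\xi_k$ is divergence-free, $[(u\xi_k+r_k)b\,\omega]=0$ for all $b$. So the $[e_\alpha\omega]$ span $\mathcal H_W$. They are independent because $\Pi_W(e_\alpha)\equiv\phi_\alpha$ modulo $\mathfrak m$. Invert $Q$ and set $u=0$. Then the $e_\alpha$ form an $R[Q^{-1}]$-basis of $A[Q^{-1}]/(\partial_1W,\partial_2W,\partial_3W)$. The remaining claims follow from (a) at $u=0$. ∎

Put $\kappa_\nu=\delta_\nu W$ and $\kappa_p=\delta_pW+\theta_1W$. By (W1), $\kappa_\alpha\in A$ and $\kappa_\alpha\equiv e_\alpha$ modulo $\mathfrak m$. Since $D_p[f\omega]=[(u\delta_p+u\theta_1+\kappa_p)f\,\omega]$, all the $D_\alpha$ preserve $\mathcal H_W$.

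**Lemma 3.** *The map $\mathrm{ks}:(H\otimes R,\star)\to J_W$, $\phi_\alpha\mapsto[\delta_\alpha W]=[\kappa_\alpha]$, is an isomorphism of graded $R$-algebras.*

*Proof.* It is a map of free $R$-modules that is the identity modulo $\mathfrak m$, so it is bijective. Write
$$\mathrm{ks}(\phi_\alpha)\mathrm{ks}(\phi_\beta)-\mathrm{ks}(\phi_\alpha\star\phi_\beta)=\mathrm{ks}(v).$$
Specialise to $Q=T^8$ and $t_\nu=T^{\lambda_\nu}$, where the $\lambda_\nu$ are positive and, together with $8$, linearly independent over $\mathbb Q$. By (W3), $v$ specialises to 0. This specialisation is injective on $R$, so $v=0$. ∎

## 4. A normal form

The next lemma is a graded family version of the versality argument of [ACHL, §8.2].

**Lemma 4.** *There is a graded $R$-algebra automorphism $\varphi$ of $A$, congruent to the identity modulo $\mathfrak m$, with $\varphi(W)=F(x;q,s)$. Here $q\in Q(1+\mathfrak m)$ and $s_\nu\in t_\nu+(Q)+\mathfrak m^2$ are homogeneous, of the same degrees as $Q$ and $t_\nu$.*

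*Proof.* Suppose that $W$ has been brought to the form $F(x;q,s)+\varepsilon$ with $\varepsilon\in\mathfrak m^NA$. For $N=1$ this holds with $q=Q$, $s=t$ and $\varepsilon\in QA+\mathfrak m^2A$. Modulo $\mathfrak m^{N+1}A$, write homogeneously
$$\varepsilon\equiv\sum c_\alpha e_\alpha+\sum b_k\bar r_k,\qquad c_\alpha\in\mathfrak m^N,\ b_k\in\mathfrak m^NA .$$
For $N=1$ we can take $c_\alpha\in\mathbb CQ$.

The vector field $\xi=\sum b_k\xi_k$ has degree 0. It satisfies $\xi F\in\mathfrak m^NA$ and $\xi F\equiv\sum b_k\bar r_k$. So the automorphism $e^{-\xi}$ removes the second sum modulo $\mathfrak m^{N+1}A$. Next absorb $c_\nu$ into $s_\nu$. Finally substitute $x_1\mapsto e^{-c_p}x_1$. This replaces $q$ by $qe^{c_p}$ in the term $q^{-1}x_1x_2x_3$, and removes $c_pe_p$ modulo $\mathfrak m^{N+1}A$. The process converges $\mathfrak m$-adically. ∎

Thus $R=\mathbb C[[q,s]]$, and the derivations $q\,\partial/\partial q$ and $\partial/\partial s_\nu$ form another basis of $\bigoplus R\delta_\alpha$. Put $\omega_q=q^{-1}dx$. The change of variables induces graded isomorphisms
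$$J_W\to J_F,\qquad\varphi_*:\mathcal H_W\to\mathcal H_F,$$
with $\varphi_*[e_\alpha\omega]\equiv[e_\alpha\omega_q]$ modulo $\mathfrak m$.

The first isomorphism sends $[\delta W]$ to $[\delta F]$, and the second commutes with $D_\delta$. Indeed, $\varphi^{-1}\delta\varphi-\delta$ is a vector field $\xi$ in the $x$-directions. The function $\xi W$ lies in the Jacobian ideal, and on top forms Cartan's formula gives $u\,\mathrm{Lie}_\xi+\xi W=(ud+dW\wedge)\iota_\xi$.

## 5. Lifting the ring isomorphism

We work on the A-side, in $\widehat M=H[[u,Q,t]]$. By Lemmas 3 and 4,
$$\widehat M/u\widehat M\cong J_F,\quad\text{and $D_\delta$ acts on it as multiplication by }\delta F. \tag{6}$$
We look for a vector in $\widehat M$ on which the relations of $J_F$ hold exactly, and not only modulo $u$. It will be the lowest weight vector of an auxiliary grading operator.

Let $\Sigma$ be the set of indices $\nu$ other than $(1,1),(2,1),(3,1)$. With the convention $s_{i,a_i}=1$, define operators on $\widehat M$ by
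$$D=D_{q\partial/\partial q},\qquad X_i=D_{\partial/\partial s_{i1}},\qquad Y_i=\sum_{j=1}^{a_i}j\,s_{ij}X_i^{j-1},$$
$$Z_0=D_{\partial/\partial s_0}-1,\qquad Z_{ij}=D_{\partial/\partial s_{ij}}-X_i^j\quad(2\le j<a_i).$$
Call $u,q,D,X_i,Y_i,s_\nu,Z_\nu$ (with $\nu\in\Sigma$) the *generators*. By flatness, the only nonzero commutators among them are
$$[D,q]=uq,\qquad[X_i,Y_i]=u,\qquad[Z_\nu,s_\nu]=u. \tag{7}$$
For example, $[Z_{ij},Y_i]=ujX_i^{j-1}-ujX_i^{j-1}=0$.

**Proposition 5.** *There is $m\in M$, homogeneous of degree 0 and congruent to $\mathbf 1$ modulo $\mathfrak m$, such that*
$$Z_\nu m=0,\qquad X_jX_km=qY_im,\qquad Dm=Y_iX_im \tag{8}$$
*for all $\nu\in\Sigma$ and $\{i,j,k\}=\{1,2,3\}$.*

*Proof.* **Step 1: a grading operator.** Under (6), the operators $X_i,Y_i,D,Z_\nu$ act as $x_i$, $f_i'(x_i)$, $q^{-1}x_1x_2x_3$ and $0$. The Jacobian relations $x_jx_k=qf_i'(x_i)$ therefore show that
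$$u^{-1}Z_\nu,\qquad N_i=u^{-1}(X_jX_k-qY_i),\qquad P_i=u^{-1}(D-Y_iX_i)$$
are well-defined operators on $\widehat M$. By (7),
$$[P_i,X_i]=X_i,\qquad [P_i,Y_i]=-Y_i,\qquad [P_i,q]=q,$$
and $P_i$ commutes with the other generators.

Let $\mathrm{Gr}$ multiply each homogeneous element by its degree. The operators $X_i,Y_i,D,Z_\nu$ have degrees $1/a_i$, $1-1/a_i$, $1$ and $1-\deg s_\nu$. Put
$$L=5\,\mathrm{Gr}+\sum_i\Big(2-\frac5{a_i}\Big)P_i+\sum_{\nu\in\Sigma}(1-5\deg s_\nu)\,u^{-1}s_\nu Z_\nu .$$
Then $[L,O]=\mathrm{wt}(O)\,O$ for every generator $O$, with these weights:

| $O$ | $u$ | $q$ | $D$ | $X_i$ | $Y_i$ | $s_\nu$ | $Z_\nu$ |
|---|---|---|---|---|---|---|---|
| $\mathrm{wt}(O)$ | 5 | 1 | 5 | 2 | 3 | 1 | 4 |

For instance, $\mathrm{wt}(q)=5\chi+\sum_i(2-5/a_i)=1$. So every generator has positive weight, whatever the sign of $\chi$. The operators $u^{-1}Z_\nu$ and $N_i$ have weight $-1$. The operators $P_i$ and $\mathrm{Gr}$ commute with $L$.

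**Step 2: a filtration.** Let $\mathcal F^k$ be the sum of the spaces $O_1\cdots O_k\widehat M$ over all generators $O_1,\dots,O_k$. By (6), $\mathcal F^1$ is the preimage of the maximal ideal of $J_F$. Hence $\widehat M=\mathbb C\mathbf 1\oplus\mathcal F^1$.

We claim that $\mathcal F^\bullet$ defines the $(u,\mathfrak m)$-adic topology. Since $s_{i1}=Y_i-\sum_{j\ge2}js_{ij}X_i^{j-1}$, we have $(u,\mathfrak m)^k\widehat M\subset\mathcal F^k$.

Conversely, give $Q$ and $t_\nu$ order 1 and give $u$ order 2. Let $\widehat M_n$ consist of the series of order at least $n$. The operators $u\delta_\alpha$ raise the order. So each generator preserves $\widehat M_n$, and acts on $\widehat M_n/\widehat M_{n+1}$ as multiplication by an element of $H_+$. If $H_+^r=0$, it follows that $\mathcal F^{rn}\subset\widehat M_n$. This proves the claim, and so $\widehat M=\varprojlim\widehat M/\mathcal F^k$.

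**Step 3: the lowest weight vector.** The operator $L$ preserves each $\mathcal F^k$. Subtract a constant from $L$ so that it acts by 0 on $\widehat M/\mathcal F^1$. The finite-dimensional space $\mathcal F^k/\mathcal F^{k+1}$ is spanned by the classes of the vectors $O_1\cdots O_k\mathbf 1$. On such a class, $L$ acts by the scalar $\sum_j\mathrm{wt}(O_j)\ge k$.

By completeness, $L$ is bijective on $\mathcal F^1$ and $L+1$ is injective on $\widehat M$. Hence $\ker L=\mathbb Cm$ for a unique $m\in\mathbf 1+\mathcal F^1$. The vectors $u^{-1}Z_\nu m$ and $N_im$ lie in $\ker(L+1)$, so they vanish. This gives the first two equations of (8).

The operators $\mathrm{Gr}$ and $P_i$ preserve $\ker L$, so $m$ is an eigenvector of each. The monomial $\mathbf 1$ occurs in $m$, so $m$ has degree 0. This implies that $m\in M$ and that $m\equiv\mathbf 1$ modulo $\mathfrak m$.

**Step 4: the last equation.** Write $P_im=\lambda_im$ with $\lambda_i\in\mathbb C$. Then
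$$X_1X_2X_3m=qX_iY_im=q(D+u-u\lambda_i)m. \tag{9}$$
So all three $\lambda_i$ equal one number $\lambda$. Next,
$$(D-u\lambda)^2m=Y_1X_1Y_2X_2m=Y_1Y_2X_1X_2m=qY_1Y_2Y_3m .$$
On $\widehat M/\mathfrak m\widehat M=H[[u]]$, the operator $D$ is multiplication by $p$. Thus $(p-u\lambda)^2=0$, which forces $\lambda=0$. ∎

**Proposition 6.** *The continuous $\mathcal O$-linear map $\Psi[x^n\omega_q]=X^nm$ is a degree-preserving isomorphism $\mathcal H_F\to M$ commuting with all $D_\delta$. It satisfies $\Psi[e_\alpha\omega_q]\equiv\phi_\alpha$ modulo $\mathfrak m$.*

*Proof.* First define $\Psi$ on $\mathcal A[q^{-1}]\omega_q$, with values in $M[q^{-1}]$. By (7), $X^nY_i=Y_iX^n+u\,\partial X^n/\partial X_i$. Hence
$$\Psi\big((u\partial_i+\partial_iF)x^n\,\omega_q\big)=X^n(Y_i-q^{-1}X_jX_k)m=0,$$
so $\Psi$ descends to $\mathcal G_F$. Equations (8) and (9) give
$$D_{\partial/\partial s_\nu}X^nm=e_\nu(X)X^nm,\qquad DX^nm=(q^{-1}X_1X_2X_3-u)X^nm .$$
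These are the formulas for the Gauss–Manin connection on $[x^n\omega_q]$. By the Leibniz rule, $\Psi$ commutes with all $D_\delta$.

By (6), $\Psi[e_\nu\omega_q]\equiv\phi_\nu$ modulo $(u,\mathfrak m)$. This element has degree less than 1, so the congruence holds modulo $\mathfrak m$. Also, modulo $\mathfrak m$,
$$\Psi[e_p\omega_q]=a_1X_1^{a_1}m\equiv Y_1X_1m=Dm\equiv p .$$
By Lemma 2(b), $\Psi$ takes a basis to a basis. ∎

## 6. Proof of (A) and (C)

The equations (1) have only one $\mathcal O$-linear solution $M\to H[u^{\pm1}][[Q,t]]$ congruent to the identity modulo $\mathfrak m$. Indeed, let $S'$ be such a solution. Then $C=S'S^{-1}$ is independent of $t$, and its expansion $\sum C_dQ^d$ satisfies $ud\,C_d+[p,C_d]=0$. Since $p$ is nilpotent, $C_d=0$ for $d>0$. So $C=\mathrm{id}$.

Put $\Phi'=(\Psi\varphi_*)^{-1}:M\to\mathcal H_W$. This is a degree-preserving isomorphism of connections. By Lemma 1 and the uniqueness just shown, $\Pi_W\Phi'=S$.

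By Lemma 2(b), $\Phi'(\mathbf 1)=[\ell(v)\omega]$ for some $v\in M$. Then $\pi_+\Pi_W\ell(v)=\pi_+S(\mathbf 1)=\mathbf 1$, so $\ell(v)=g_W$. Thus $\Phi'(\mathbf 1)=\zeta$, and
$$\Phi'(\phi_\alpha)=\Phi'(D_\alpha\mathbf 1)=D_\alpha\zeta .$$
Hence $\Phi'=\Phi$ and $\Pi_W(g_W)=S(\mathbf 1)$. Modulo $u$, the class $D_\alpha\zeta$ equals $\mathrm{ks}(\phi_\alpha)\,\bar g\,\omega$. This proves (A).

Let $\sigma=\log(Q/q)\in\mathfrak m$. By Lemma 1, $\Pi_F$ intertwines $D_\delta$ with $u\delta+(\delta\log q)\,p$. Therefore $e^{-\sigma p/u}\Pi_F\Psi^{-1}$ solves (1), and so it equals $S$. It follows that
$$\Pi_F\Psi^{-1}(\mathbf 1)=\mathbf 1+u^{-1}\Big(\sum t_\nu\phi_\nu+\sigma p\Big)+O(u^{-2}).$$
As before, this forces $\Psi^{-1}(\mathbf 1)=[g_F\omega_q]$. Hence $\hat t_\nu=t_\nu$ and $\hat t_p=\sigma$. Together with Lemma 4, this proves (C). ∎

## 7. Proof of (B)

Put $\mathbb F=\operatorname{Frac}R$, $\mathbb K=J_W\otimes_R\mathbb F$ and $\mathrm{Hess}=\det(\partial_i\partial_jW)$.

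**Lemma 7.** *The algebra $\mathbb K$ is a field. The class of $Q^2\,\mathrm{Hess}$ lies in $J_W$ and reduces to $-\mu p$ modulo $\mathfrak m$.*

*Proof.* The ring $J_F\cong J_W$ is a complete local ring. Use $y_i=f_i'(x_i)$ as a coordinate in place of $s_{i1}$. By Lemma 2(b),
$$J_F=\mathbb C[[x,y,q,(s_\nu)_{\nu\in\Sigma}]]\big/(x_jx_k-qy_i,\ x_iy_i-x_jy_j).$$
The relations are homogeneous when $x_i,y_i,q,s_\nu$ have weights $2,3,1,1$. So $J_F$ is the completion of a positively graded ring $J'\subset J_F$ with the same presentation.

The element $q$ is not a zero divisor, because $J_F$ is free over $R$. Also $J'[q^{-1}]=\mathbb C[x,q^{\pm1},(s_\nu)_{\nu\in\Sigma}]$. Hence $J'$ is a domain. Taking terms of lowest weight shows that $J_F$ is a domain. So $\mathbb K$ is a domain that is finite over $\mathbb F$, hence a field.

Expanding the determinant using (W1) gives
$$Q^2\,\mathrm{Hess}\in-2w-\sum_ia_i(a_i-1)x_i^{a_i}+\mathfrak mA .$$
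The class $[w]=[w+\theta_1W]$ lies in $J_W$ and reduces to $p$. So $Q^2\,\mathrm{Hess}$ reduces to $-\big(2+\sum_i(a_i-1)\big)p=-\mu p$. ∎

Thus the classes of the $x_i$ define a nondegenerate critical point $c\in\mathbb K^3$ of $W$. We use Pham's description of the higher residue pairing by stationary phase, in the formal version of [CCIT2, §6]. Write
$$W(c+z)=W(c)+\tfrac12\sum W_{ij}z_iz_j+W_{\ge3}(z),$$
and let $(W^{ij})$ be the inverse of $(W_{ij})$. Put
$$\mathrm{As}[f\,dx]=\mathrm{Hess}^{-1/2}\Big[e^{-\frac u2\sum W^{ij}\partial_{z_i}\partial_{z_j}}\Big(f(c+z)\,e^{W_{\ge3}(z)/u}\Big)\Big]_{z=0},$$
$$K(\eta,\eta')=-\operatorname{Tr}_{\mathbb K/\mathbb F}\big(\mathrm{As}(\eta)|_{u\to-u}\cdot\mathrm{As}(\eta')\big)\in\mathbb F[[u]].$$
We omit the customary factor $u^3$. The formal Gaussian integral $\mathrm{As}$ vanishes on exact forms and intertwines $D_\delta$ with $u\delta+(\delta W)(c)$. This gives the standard properties of $K$:

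* **(K1)** $K([f\omega],[f'\omega])\equiv-\operatorname{Tr}\big(ff'/(Q^2\,\mathrm{Hess})\big)$ modulo $u$.
* **(K2)** $u\,\delta K(\eta,\eta')=K(\eta,D_\delta\eta')-K(D_\delta\eta,\eta')$.
* **(K3)** $K$ lowers total degree by $\deg(Q^2\,\mathrm{Hess})=1$.

**Lemma 8.** *If $\Theta\in\mathrm{End}(H)\otimes\mathbb F[[u]]$ commutes with all the operators $u\delta_\alpha+\phi_\alpha\star$, then $\Theta$ is a scalar in $\mathbb C[[u]]$.*

*Proof.* Write $\Theta=\sum\Theta_ku^k$. The operator $\Theta_0$ commutes with quantum multiplication. By Lemma 3, it is multiplication by an element $f\in\mathbb K$.

The next order gives $\delta_\alpha\Theta_0=[\Theta_1,\phi_\alpha\star]$. Hence $\delta_\alpha\operatorname{tr}(\Theta_0^n)=0$ for all $\alpha$ and $n$. So the characteristic polynomial of $\Theta_0$ has complex coefficients. Since $\mathbb K$ is a field, $f\in\mathbb C$. Now repeat the argument with $(\Theta-f)/u$. ∎

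Define $\Theta$ by $K(\Phi\phi_\alpha,\Phi\phi_\beta)=(\phi_\alpha,\Theta\phi_\beta)$. By (A), (K2) and the Frobenius property, $u\delta_\alpha\Theta=[\Theta,\phi_\alpha\star]$. Lemma 8 gives $\Theta\in\mathbb C[[u]]$, and (K3) then gives $\Theta\in\mathbb C$. By (K1), for all $v\in H\otimes R$,
$$\Theta\cdot(\mathbf 1,v)=-\operatorname{Tr}\frac{\bar g^2\,\mathrm{ks}(v)}{Q^2\,\mathrm{Hess}}. \tag{10}$$
Take $v=\mathrm{ks}^{-1}(Q^2\,\mathrm{Hess})$ and reduce modulo $\mathfrak m$. By Lemma 7 we get $-\mu\Theta=-\mu$, so $\Theta=1$. Thus $\Phi$ preserves the pairings.

By Lemma 8, any other degree-preserving isomorphism of connections is a constant multiple of $\Phi$. It preserves the pairings only if the constant is $\pm1$.

It remains to check Saito's axioms, in the form (P1)–(P5) of [IST, §2]. Let $E=\chi\delta_p+\sum(\deg t_\nu)\,t_\nu\delta_\nu$ be the Euler field of $X$. By (W2), $W=EW+\sum_i\theta_iW/a_i$. Hence the connection in the $u$-direction, $\nabla_{u\partial_u}=u\partial_u-W/u$, satisfies
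$$\nabla_{u\partial_u}+u^{-1}D_E=\mathrm{Gr}+1\quad\text{on }\mathcal H_W .$$
Together with what we have proved, this gives:

1. $D_0\zeta=\zeta$, and the $D_\alpha\zeta$ form a basis of $\mathcal H_W$.
2. $K(D_\alpha\zeta,D_\beta\zeta)=(\phi_\alpha,\phi_\beta)$.
3. $(\nabla_{u\partial_u}+u^{-1}D_E)\zeta=\zeta$.
4. $D_\alpha D_\beta\zeta=D_{\phi_\alpha\star\phi_\beta}\zeta$.
5. $\nabla_{u\partial_u}D_\alpha\zeta=-u^{-1}D_{E\star\phi_\alpha}\zeta+(1+\deg\phi_\alpha)D_\alpha\zeta$.

Here $\phi_\alpha$ is identified with $\delta_\alpha$. These are the five axioms, and (4) says that the $\delta_\alpha$ are flat. So the Frobenius structure of $(W,\zeta)$ has product $\star$, the Poincaré metric, unit $\delta_0$ and Euler field $E$. This proves (B). ∎

## 8. Proof of (D)

Fix $\tau\in H\otimes\Lambda_0$. All the series that we specialise below are homogeneous, so they can be evaluated at $\tau$.

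**The ring isomorphism.** Define a continuous ring homomorphism
$$\rho:\Lambda\langle x\rangle\to(H\otimes\Lambda,\bullet_\tau),\qquad x_i\mapsto\mathrm{ks}^{-1}(x_i)|_\tau\in H\otimes\Lambda_0 .$$
For homogeneous $f\in A$ we have $\rho(f_\tau)=\mathrm{ks}^{-1}[f]|_\tau$. So $\rho$ kills $Q\partial_iW_\tau$, and the induced map on $\mathrm{Jac}(W_\tau)$ is a left inverse of $\mathsf{KS}_\tau$.

By Lemma 2(a) at $u=0$, each monomial $x^n$ has a homogeneous expression $\sum c_\alpha\kappa_\alpha+\sum r_kb_k$. Specialise these expressions and sum them against the coefficients of an element of $\Lambda_0\langle x\rangle$. The sums converge, because the specialised $c_\alpha$ and $b_k$ have nonnegative valuation. So the image of $\Lambda_0\langle x\rangle$ in $\mathrm{Jac}(W_\tau)$ equals $\mathsf{KS}_\tau(H\otimes\Lambda_0)$. Hence $\mathsf{KS}_\tau$ is a bijection onto this image, and its inverse is the ring homomorphism $\rho$.

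**The pairing.** Critical points of $W_\tau$ may be degenerate, so we use the Bezoutian. Write
$$\partial_iW(x)-\partial_iW(x')=\sum_jB_{ij}\,(x_j-x_j')$$
with homogeneous $B_{ij}$. Let $\Delta$ be the class of $\det(B_{ij})$ in $(J_W\otimes_RJ_W)[Q^{-1}]$. By Scheja–Storch [SS], the residue on the finite complete intersection $\mathrm{Jac}(W_\tau)$ is the unique linear form with $(\operatorname{Res}\otimes\,\mathrm{id})\Delta_\tau=1$.

By Cramer's rule, $\Delta$ is killed by each $x_j-x_j'$. Multiplication sends $\Delta$ to $\mathrm{Hess}$. So in $\mathbb K\otimes_{\mathbb F}\mathbb K$, the element $\Delta$ is $\mathrm{Hess}$ times the diagonal idempotent. Therefore the linear form $\lambda=\operatorname{Tr}(\,\cdot\,/\mathrm{Hess})$ satisfies $(\lambda\otimes\mathrm{id})\Delta=1$. By (10),
$$\lambda(f)=-Q^2\big(\mathbf 1,\mathrm{ks}^{-1}(\bar g^{-2}f)\big)\qquad(f\in J_W).$$
The right side takes homogeneous values in $R$ on the basis $e_\alpha$, so $\lambda$ specialises at $\tau$. Its specialisation satisfies the identity that characterises the residue. Taking $f=\bar g^2\,\mathrm{ks}(\phi_\alpha)\,\mathrm{ks}(\phi_\beta)$ gives the formula in (D). ∎

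## 9. Proof of (E), and examples

If $\chi>0$, all variables have positive degree. Since $g_W$ has degree 0, it equals 1.

If $\chi=0$, the degree-zero part of $M$ is $\mathbb C[[Q]]\mathbf 1$. So $\pi_+\Pi_W(1)=\varpi\mathbf 1$ for some $\varpi\in\mathbb C[[Q]]$, and $g_W=1/\varpi$. To compute $\varpi$, set $t=0$ and work modulo $H_+$. By (2), $\gamma_i(-k)$ is then the coefficient of $x_i^k$ in $e^{x_i^{a_i}/u}$. With $G=W|_{t=0}+w$, formula (3) gives
$$\varpi=\sum_d d!\,(Qu)^d\cdot\big(\text{coefficient of }(x_1x_2x_3)^d\text{ in }e^{G/u}\big).$$
Both $G$ and $x_1x_2x_3$ have degree 1, so only the term $G^d/(d!\,u^d)$ contributes. This proves (E). ∎

Lee's theorem says that for $\chi=0$ and $\tau=0$, the map $\mathsf{KS}$ is an isometry for the volume form $c_{\mathbb L}\,d\tilde x$. Comparing this with (D) and (E) gives $c_{\mathbb L}\,d\tilde x=\pm\zeta$, that is, $c_{\mathbb L}=\pm T/\varpi(T^8)$. So in the elliptic cases the Floer volume form is the primitive form, which answers the question of [CLS, Lee] there. We do not claim a Floer-theoretic interpretation of $\zeta$ for $\chi<0$.

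The following computations are checks and are not used in the proofs.

**The case $(2,3,3)$.** After sign changes of the variables, the polygon count of [CHKL] is $W|_{t=0}=F_0-4Q^2x_2x_3+2Q^6$. By (3), the coefficient of $u^{-1}$ in $\Pi_W(1)$ is
$$(8-8)\,Q^3h_1+(30-48+16+2)\,Q^6=0,$$
as (A) and (E) require.

**The case $(3,3,3)$.** The potential in [ACHL, §8.4] gives
$$G=\sum x_i^3-(5Q^2-7Q^5)x_1x_2x_3+O(Q^9).$$
Hence $\varpi=1+Q^3+2Q^6+O(Q^9)$, and $T/\varpi(T^8)=T-T^{25}-T^{49}+\cdots$. This agrees with the value $c_{\mathbb L}=\sum_{k\in\mathbb Z}(-1)^kT^{(6k+1)^2}$ of [CLS].

**The case $(4,4,4)$.** For $\chi<0$ and $t=0$, homogeneity forces $s=0$, $q=Q$ and $S=\mathrm{id}$. So $W$ becomes $F_0$ in the coordinates of (C), and $\Psi=\Pi_0$. For $(4,4,4)$, formula (3) gives $\Pi_0(1)|_{u=0}=\mathbf 1+32Q^4p$ and $\Pi_0(e_p)|_{u=0}=p$. In these coordinates the volume form is therefore
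$$(1-128\,Q^4x_1^4)\,Q^{-1}dx .$$
Part (D) then predicts that the residue of $dx$ at the origin is $-64Q^6$. The Euler–Jacobi formula confirms this, since the other 16 critical points of $F_0$ each have Hessian $1/(4Q^6)$. Since $(\mathbf 1,\mathbf 1)=0$, no constant multiple of $dx$ gives the Poincaré pairing here. In particular, the normalisation $\zeta|_{s=0}=[q^{-1}dx]$ stated in [ShT] needs the correction supplied by (4).
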